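# A short proof of the lower bound for the null radius of injectivity

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The subject of this paper is the boundary $\mathcal N^-(p)$ of the past of a point $p$ in a $3+1$ dimensional Einstein vacuum space-time. Close to $p$ this boundary is a smooth cone ruled by null geodesics. Further away its generators may focus or run into each other, and the null radius of injectivity measures how far one can go before either happens. Klainerman and Rodnianski [KR] bounded this radius from below using the $L^2$ norm of the curvature on one slice, the sup norm of the deformation tensor of a foliation, and a non-collapsing condition. Their bound is a main input to the breakdown criterion of [KR4]. We give a new and much shorter proof of it.

The proof in [KR] has two parts. Conjugate points are excluded by quoting the three papers [KR1]–[KR3] and their extension to cones with a vertex by Wang [W1]. These works rest on Besov spaces and a Littlewood–Paley theory built from the heat flow on the sections of the cone. Shao [Sh] and Alexakis–Shao [AS] shortened that analysis considerably, by means of parallel frames and a conformal renormalization, but kept the Besov spaces. Crossings of generators are excluded in [KR] by a comparison with the flat cone, applied to an extremal pair of generators in coordinates supplied by Cheeger–Gromov theory. Wang [W2] later weakened the hypothesis on the deformation tensor in the CMC gauge, along the same lines. The estimates of Chen–LeFloch [CL] and Grant–LeFloch [GL] assume either pointwise curvature bounds or prior control of conjugate points.

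We replace both parts, and use none of the results just mentioned.

To exclude conjugate points we write the self-dual part of the connection in a frame parallel along the generators. The structure equations then form a small div-curl system on the *round* sphere. We estimate it in Lorentz spaces of functions on the sphere, with values in Sobolev spaces along the generators. In these norms the unknown conformal structure of the cone acts as a small multiplier, so that no commutators arise. The Lorentz space $L^{2,1}$ does the work of the Besov space $B^0_{2,1}$.

To exclude crossings we show that a null geodesic which stays on the boundary of a future set is almost straight, in a chart where the metric is Hölder continuous at the initial point. Two such geodesics cannot leave a point in opposite directions and soon meet again. No extremal pair is needed, and so the hypothesis of [KR] concerning the complement of a compact set can be dropped.

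Several ideas are borrowed. The bootstrap between curvature flux and cut locus, and Lemma 3.1, come from [KR]; the lemma is a Lorentzian form of Klingenberg's. The trace inequality (5.12) is a Lorentz space counterpart of the sharp trace theorem of [KR3], and its proof uses the endpoint Sobolev inequality of Stein [St]. Parallel frames and the conformal invariance of the Hodge system are exploited in [Sh]. Our gauge is the Cronström gauge of [EM], and self-dual connections on light cones appear in [IKN]. The straightness argument is that of Calabi–Hartman [CH], which was carried over to causal curves in [LLS].

The results we quote are classical: elementary causality theory, the Bel–Robinson identities, Uhlenbeck's gauge theorem, and standard facts on Sobolev spaces, Lorentz spaces and singular integrals.

## 2. Main results

Let $(\mathbf M,\mathbf g)$ be a smooth vacuum space-time, with connection $\mathbf D$ and curvature $\mathbf R$. Let $\mathcal M_I=\bigcup_{t\in I}\Sigma_t$, $|I|\ge1$, be a globally hyperbolic region foliated by the level sets of a time function. The leaves are compact or asymptotically flat; we only use that they are complete. Following the future unit normal $\mathbf T$ from a fixed leaf $\Sigma_0=\Sigma_{t_0}$, we write
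$$\mathbf g=-n^2dt^2+g_t .$$
Tensors are measured with the Riemannian metric $n^2dt^2+g_t$. The components of $\pi=\mathcal L_{\mathbf T}\mathbf g$ are, up to constant factors, $\nabla\log n$ and the second fundamental form $k$. Hence $|\mathbf{DT}|\lesssim|\pi|$.

The symbol $\lesssim$ hides universal constants. The letters $C,c$ denote positive constants which may depend on the constants in the hypotheses.

### 2.1. Main assumptions

We always assume
$$N_0^{-1}\le n\le N_0,\qquad |I|\,\sup_{t\in I}\|\pi(t)\|_{L^\infty}\le\mathcal K_0,\qquad \|\mathbf R\|_{L^2(\Sigma_0)}\le\mathcal R_0. \tag{2.1}$$
Since $\partial_tg_t=n\pi|_{T\Sigma_t}$, it follows that
$$e^{-N_0\mathcal K_0}g_{t_0}\le g_t\le e^{N_0\mathcal K_0}g_{t_0}. \tag{2.2}$$
Causal curves thus have bounded speed for a fixed complete metric, and every leaf is a Cauchy surface of $\mathcal M_I$.

The two non-collapsing conditions of [KR] are as follows.

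**Assumption C.** Each $p\in\mathcal M_I$ has a neighborhood $I_p\times U_p$, where $I_p$ has length at least $r_0$ and $U_p$ contains the geodesic ball $B_{r_0}(p)$. On it there are transported coordinates with $|n-n(p)|<\epsilon$ and $|g_{ij}-\delta_{ij}|<\epsilon$.

**Assumption I1.** Each point of $\Sigma_0$ is the center of a coordinate ball of radius $\rho_0$ on which $I_0^{-1}\le(g_{ij})\le I_0$.

### 2.2. Null boundaries of $\mathcal J^-(p)$

We write $\mathcal J^-(p)$ and $\mathcal I^-(p)$ for the causal and chronological past of $p$, and $\mathcal N^-(p)$ for their boundary. As in [KR], all causal sets and geodesics are restricted to $\mathcal M_I$.

Identify $T_p\mathbf M$ with Minkowski space $(\mathbb R^{1+3},\langle\,,\rangle)$ by an orthonormal frame with $e_0=\mathbf T_p$. For $\omega\in\mathbb S^2$ put $\ell(\omega)=(-1,\omega)$. The *generators* are the geodesics $\gamma_\omega(s)=\exp_p(s\ell(\omega))$.

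**Definition 2.1.** The null radius of injectivity $i_*(p)$ is the supremum of the numbers $s_0$ for which $(s,\omega)\mapsto\gamma_\omega(s)$ is a diffeomorphism onto its image in $\mathcal N^-(p)$. Here $0<s<s_0$, and each generator is followed for as long as it remains in $\mathcal M_I$.

**Theorem 2.2 (Main Theorem I).** *Assume (2.1) and* **C** *with $\epsilon\le1/10$. There is $i_*>0$, depending only on $r_0,N_0,\mathcal K_0,\mathcal R_0$, such that $i_*(p)>i_*$ for all $p\in\mathcal M_I$.*

**Theorem 2.3 (Main Theorem II).** *Assume (2.1) and* **I1**. *Then the same conclusion holds, with $i_*$ depending only on $I_0,\rho_0,N_0,\mathcal K_0,\mathcal R_0$.*

**Remark.** In [KR] both theorems assume in addition a lower bound $\delta_0$ for the distance to the first crossing, for vertices outside a compact set, and $i_*$ depends on $\delta_0$.

We use three facts from causality theory, see [HE, Chapters 4 and 6].

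**F1.** The set $\mathcal I^-(p)$ is open, and $\mathcal N^-(p)=\mathcal J^-(p)\setminus\mathcal I^-(p)$ is covered by generators. A causal curve with a timelike piece can be replaced by a timelike curve with the same endpoints.

**F2.** Beyond a point conjugate to $p$, or a point where it meets another generator, a generator lies in $\mathcal I^-(p)$.

**F3.** Every point of $\mathcal I^-(p)$ is joined to $p$ by a timelike geodesic.

### 2.3. Connection to the $t$-foliation

Let $\gamma(s)$ be a past causal geodesic from $p$, and let $E=\mathbf g(\gamma',\mathbf T)$. Then $dt/ds=-E/n$ and $|dE/ds|\lesssim\mathcal K_0E^2$. So, as long as $t(p)-t$ is below a constant depending on $N_0,\mathcal K_0$,
$$\tfrac12E(0)\le E\le2E(0),\qquad \frac{t(p)-t}{2N_0}\le E(0)\,s\le2N_0\,(t(p)-t). \tag{2.3}$$
All time intervals below are taken shorter than half this constant.

**Definition 2.4.** A time $t\in I$, $t\le t(p)$, is *admissible* for $p$ if no generator meets $\mathcal I^-(p)$ at a time in $[t,t(p)]$.

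The main analytic step is the following result, which needs no non-collapsing condition.

**Theorem 2.5.** *Assume (2.1). There is $\delta_1=\delta_1(N_0,\mathcal K_0,\mathcal R_0)>0$ with the following property. If $t$ is admissible for $p$ and $0<t(p)-t\le\delta_1$, then no generator has a point conjugate to $p$ at a time in $[t,t(p))$.*

We prove it in Section 5, which is independent of Sections 3 and 4. There we also recall the energy estimate
$$\sup_{t\in I}\|\mathbf R\|_{L^2(\Sigma_t)}\le C(N_0,\mathcal K_0)\,\mathcal R_0. \tag{2.4}$$

## 3. Proof of Main Theorem I

We only use the following consequence of **C**.

**Assumption C′.** Each point of each leaf $\Sigma_t$ is the center of a coordinate ball $\{|x|<r_1\}\subset\Sigma_t$ on which $\Lambda^{-1}\le(g_{ij})\le\Lambda$.

Indeed **C** gives **C′** with $\Lambda=2$ and $r_1=r_0/2$. A coordinate segment from $p$ of length less than $r_0/2$ stays in the compact set $\overline B_{3r_0/5}(p)$, and so cannot leave the chart.

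**Lemma 3.1.** *Let $t$ be as in Theorem 2.5. If two distinct generators $\gamma_1,\gamma_2$ meet at $q\in\Sigma_t$, then the projections of their tangents to $T_q\Sigma_t$ point in opposite directions.*

**Proof.** By Theorem 2.5 the generators near $\gamma_1$ cut $\Sigma_t$ in a smooth surface through $q$. This surface avoids $\mathcal I^-(p)$, and its tangent plane $\Pi$ at $q$ is orthogonal to $\gamma_1'$.

Take $q'$ on $\gamma_2$, slightly to the future of $q$. Near $q$, the set $\mathcal I^-(q')\subset\mathcal I^-(p)$ contains one side of a smooth hypersurface with tangent space $(\gamma_2')^\perp$. Since our surface does not enter that side, $\Pi\perp\gamma_2'$. There are exactly two past null directions normal to $\Pi$, and their projections are opposite. As $\gamma_1\ne\gamma_2$, both occur. ∎

Next we improve the coordinates at one point. We use Uhlenbeck's theorem [U, Theorem 1.3] in the following form. There is $\kappa_0>0$ such that an $SO(3)$ connection over the unit ball of $\mathbb R^3$, with curvature of $L^2$ norm at most $\kappa_0$, has a $W^{2,2}$ gauge in which the connection form has $W^{1,2}$ norm $\lesssim\kappa_0$. We need only the resulting $L^6$ bound. For a smooth connection the gauge may therefore be taken smooth, by approximation.

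**Lemma 3.2.** *Each $q\in\Sigma_t$ is the origin of a chart $\{|y|<c\}\subset\Sigma_t$ in which $|g_{ij}-\delta_{ij}|\le C|y|^{1/2}$.*

**Proof.** Work on the ball $B_r=\{|x|<r\}$ of **C′**. The Gauss equation bounds the curvature of $g_t$ by $|\mathbf R|+|k|^2$, so its $L^2(B_r)$ norm is at most $C$ by (2.4). Rescaling to the unit ball multiplies this norm by $r^{1/2}$. Hence Uhlenbeck's theorem applies for some $r\ge c$. It gives a $g_t$-orthonormal coframe $\vartheta^i$ with $\|d\vartheta^i\|_{L^6(B_r)}\le C$.

Using the Euclidean operators of the chart, solve $\Delta y^i=\operatorname{div}\vartheta^i$ in $B_r$ with zero boundary values. The form $\vartheta^i-dy^i$ is divergence free and bounded in $L^2$, and its exterior derivative is bounded in $L^6$. By interior elliptic estimates it is bounded in $W^{1,6}(B_{r/2})\subset C^{1/2}$. After adding an affine function to $y^i$ we have
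$$y(q)=0,\qquad |\vartheta^i-dy^i|\le C|x|^{1/2}.$$

On a smaller ball of controlled radius, $y$ is thus a local diffeomorphism which changes lengths by a factor of at most 2. Segments of length less than $c$ from the origin therefore lift to curves from $q$. The lifts define a smooth right inverse of $y$ on $\{|y|<c\}$, which is the desired chart. In it $|x|\le C|y|$, and the estimate follows from $g_t=\sum(\vartheta^i)^2$. ∎

**Proposition 3.3.** *There is $\delta_*\in(0,\delta_1]$, depending only on $\Lambda,r_1,N_0,\mathcal K_0,\mathcal R_0$, with the following property. If $t$ is admissible for $p$ and $0<t(p)-t\le\delta_*$, then distinct generators do not meet on $\Sigma_t$.*

**Proof.** Suppose that two of them meet at $q\in\Sigma_t$. Transport the chart of Lemma 3.2 along $\mathbf T$. As time coordinate use the function $\sigma$, constant on the leaves, which equals the proper time from $q$ along $y=0$. The new lapse is 1 on $y=0$, and its logarithm has the same spatial gradient as $\log n$. So by (2.1) the metric differs from the Minkowski metric by at most $C(\sigma+|y|)^{1/2}$.

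For small $\delta_*$, future causal curves from $q$ stay in $\{|y|\le2\sigma\}$ up to the time $\sigma(p)\le N_0\delta_*$. In this region the error in the metric is at most $C\sigma^{1/2}$.

Let $(\sigma,y(\sigma))$ be either generator, run from $q$ to $p$. Fix $\sigma\le\sigma(p)$ and put $\varepsilon=C\sigma^{1/2}<1$, with $C$ large. The curve is causal, so $|y'|\le1+\varepsilon$ on $[0,\sigma]$. Moreover
$$|y(\sigma)|\ge(1-\varepsilon)\sigma .$$
Otherwise the coordinate segment from $q$ to $(\sigma,y(\sigma))$ would be timelike, and **F1** would give $q\in\mathcal I^-(p)$.

Apply the parallelogram law to $z_1=y(\sigma/2)$ and $z_2=y(\sigma)-y(\sigma/2)$:
$$|z_1-z_2|^2\le(1+\varepsilon)^2\sigma^2-(1-\varepsilon)^2\sigma^2=4\varepsilon\sigma^2 .$$
For the chord $v(\sigma)=y(\sigma)/\sigma$ this says that $|v(\sigma/2)-v(\sigma)|\le C\sigma^{1/4}$. Summing over dyadic scales gives
$$\Big|y'(0)-\frac{y(p)}{\sigma(p)}\Big|\le C\delta_*^{1/4}.$$
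This holds for both generators. By Lemma 3.1 their initial velocities $y'(0)$ are opposite unit vectors, which is impossible for small $\delta_*$. ∎

**Proof of Theorem 2.2.** By **F1** the admissible times form an interval which is closed in $I$ and contains $t(p)$. We claim that it contains $I\cap[t(p)-\delta_*,t(p)]$.

If not, it has a least element $t_*>t(p)-\delta_*$, and there are past null vectors $w_j$ such that $q_j=\exp_pw_j\in\mathcal I^-(p)$ and $t(q_j)\uparrow t_*$. By **F3**, $q_j=\exp_pv_j$ with $v_j$ timelike. Both sequences are bounded by (2.3). We may thus assume $w_j\to w$ and $v_j\to v$, with $\exp_pw=\exp_pv\in\Sigma_{t_*}$.

If $t_*=t(p)$, then $v=w=0$. Otherwise $v$ is null, because $t_*$ is admissible, and $v=w$ by Proposition 3.3. In either case $\exp_p$ is injective near $w$; in the second case this follows from Theorem 2.5. This contradicts $v_j\ne w_j$ and proves the claim.

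At times in $I\cap[t(p)-\delta_*,t(p))$ the generators therefore lie in $\mathcal N^-(p)$, have no conjugate points and do not meet. By (2.3), $i_*(p)\ge\delta_*/(2N_0)$. ∎

## 4. Proof of Main Theorem II

Transport the balls of **I1** along $\mathbf T$. By (2.2), Assumption **C′** holds with $r_1=\rho_0$ and $\Lambda=I_0e^{N_0\mathcal K_0}$. Section 3 used only (2.1) and **C′**, so Theorem 2.3 follows. ∎

## 5. Radius of conjugacy

It remains to prove (2.4) and Theorem 2.5.

### 5.1. Energy and flux

Let $\mathbf Q$ be the Bel–Robinson tensor. We recall its properties from [CK, Chapter 7]. It is symmetric and divergence free, it is nonnegative on future causal vectors, and
$$|\mathbf Q|\lesssim|\mathbf R|^2\lesssim\mathbf Q(\mathbf T,\mathbf T,\mathbf T,\mathbf T).$$
If $L$ is null and $\mathbf g(L,\mathbf T)\in[\frac12,2]$, then $|\mathbf Q(\mathbf T,\mathbf T,\mathbf T,L)|$ is comparable to $|\alpha|^2+|\beta|^2+\rho^2+\sigma^2+|\underline\beta|^2$, in the null frame determined by $L$ and $\mathbf T$. The one missing component, $\underline\alpha$, does not occur in the endomorphism $\mathbf R(V,W)$ when $V,W\perp L$. Hence
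$$|\mathbf R(V,W)|^2\lesssim|\mathbf Q(\mathbf T,\mathbf T,\mathbf T,L)|\,|V|^2|W|^2,\qquad V,W\in L^\perp. \tag{5.1}$$

The current $\mathbf Q(\cdot,\mathbf T,\mathbf T,\mathbf T)$ has divergence $O(|\pi||\mathbf R|^2)$. Integration between two leaves and Gronwall's inequality give (2.4). For noncompact leaves one integrates over an exhausting family of domains of dependence, whose lateral boundaries contribute with the favorable sign.

Now let $t$ be admissible for $p$. By **F1** and **F2**, the generators smoothly parametrize the part of $\mathcal N^-(p)$ strictly between $\Sigma_t$ and $p$. Integrating the same current over $\mathcal J^-(p)$ above $\Sigma_t$, we obtain the flux bound
$$\int|\mathbf Q(\mathbf T,\mathbf T,\mathbf T,L)|\,dA\,ds\le C. \tag{5.2}$$
The integral is over that part of the cone, $L=\gamma_\omega'$, and $dA$ is the area element of its sections.

### 5.2. The structure equations

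Fix $t<t(p)$. Let $\mu(\omega)$ be the affine parameter at which $\gamma_\omega$ reaches $\Sigma_t$. It is smooth in $(t,\omega)$. We parametrize the cone by
$$(\tau,\omega)\mapsto\gamma_\omega(s),\qquad s=e^\tau\mu(\omega),\quad -\infty<\tau\le0 .$$
From now on a dot denotes $\partial_\tau$, while $d$, $\nabla$ and $*$ denote the exterior derivative, connection and Hodge star of the round sphere.

Parallel transport along the generators identifies the tangent spaces of $\mathbf M$ along the cone with $\mathbb R^{1+3}$. In this frame $L=\ell$, and the connection is $d+\mathbf A$. Here $\mathbf A$ is a $\tau$-dependent 1-form on $\mathbb S^2$ with values in $\mathfrak{so}(1,3)$; there is no $d\tau$ component.

The differential of the parametrization has the form $s\ell\,d\tau+s\Theta$, where $\Theta$ is an $\mathbb R^{1+3}$-valued 1-form on $\mathbb S^2$. Since $\mathbf D$ is torsion free, $\partial_\tau(s\Theta)=d(s\ell)+s\mathbf A\ell$. That is,
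$$\Theta=d\ell+\ell\,d\log\mu+u,\qquad \dot u+u=\mathbf A\ell, \tag{5.3}$$
with $u\to0$ at the vertex. In particular $u$ and $\Theta$ take values in $\ell^\perp$. The metric of the sections is $s^2h$, where
$$h=\langle d\ell+u,d\ell+u\rangle .$$
As $\langle d\ell,d\ell\rangle$ is the round metric, *there are no conjugate points as long as $u$ is small.* For small $u$ the Hodge star of $h$ on 1-forms is $*+m$, where
$$m=\Phi(\omega,u),\qquad\Phi(\omega,0)=0,$$
and $\Phi$ is a fixed smooth function.

The complexification of $\mathfrak{so}(1,3)$ is the sum of two commuting, complex conjugate ideals, the self-dual and the anti-self-dual one. Let $A$ and $R_+$ be the self-dual components of $\mathbf A$ and $\mathbf R$, so that $\mathbf A=A+\bar A$. Define
$$B=\dot A,\qquad F=dA+A\wedge A,\qquad a=A\ell .$$
Then $\mathbf A\ell=2\operatorname{Re}a$. The forms $B$ and $F$ are the components of the curvature of $A$, so
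$$B(V)=s^2R_+(\ell,\Theta V),\qquad F(V,W)=s^2R_+(\Theta V,\Theta W). \tag{5.4}$$
All of $A,B,F,a,u$ are smooth functions of $(e^\tau,\omega)\in[0,1]\times\mathbb S^2$ which vanish at $e^\tau=0$. For this reason every norm below is finite.

**Lemma 5.1.** *Suppose that $u$ is small. For a suitable orientation of $\mathbb S^2$,*
$$*B-iB=-mB,\qquad dB=\dot F-A\wedge B-B\wedge A, \tag{5.5}$$
$$*a-ia=-ma+\int_{-\infty}^\tau\dot m\,a\,d\tau',\qquad da=-B\wedge\Theta-A\wedge(a+d\ell). \tag{5.6}$$

**Proof.** In vacuum the left and right duals of $\mathbf R$ coincide and have the symmetries of a curvature tensor. Thus $R_+$ is also self-dual as a 2-form, and it satisfies the first Bianchi identity.

For $V\in\ell^\perp$, the dual of $\ell\wedge V$ is $\ell\wedge V'$, where $V'$ is $V$ turned through a right angle in the plane $\ell^\perp/\ell$. The form $\Theta$ maps $(T_\omega\mathbb S^2,h)$ isometrically onto this plane. Self-duality and (5.4) therefore give $(*+m)B=iB$. The second equation of (5.5) is the $\tau$-derivative of the definition of $F$.

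Since $\dot a=B\ell$, we have $*\dot a-i\dot a=-m\dot a$. Integrating by parts in $\tau$ gives the first equation of (5.6). Finally,
$$da=(dA)\ell-A\wedge d\ell=F\ell-A\wedge(a+d\ell),$$
and the first Bianchi identity for the triple $\Theta V,\Theta W,\ell$ reads $F\ell=-B\wedge\Theta$. ∎

### 5.3. Function spaces

For functions of $\tau\le0$ and $|\kappa|\le1$, let $\mathcal H^\kappa$ be the Hilbert space with norm
$$\|f\|_\kappa=\|e^{-\tau/2}f\|_{H^\kappa(-\infty,0)} .$$
Here $H^\kappa(-\infty,0)$ consists of the restrictions of elements of $H^\kappa(\mathbb R)$. The one-dimensional Sobolev embedding and product rule give
$$\sup|f|\lesssim\|f\|_{2/3},\qquad\|\phi f\|_\kappa\lesssim\|\phi\|_1\|f\|_\kappa . \tag{5.7}$$
If $f=O(e^\tau)$, then
$$\|f\|_{\kappa+1}\lesssim\|\dot f+\lambda f\|_\kappa,\qquad \lambda\in\{0,1\},\quad\kappa\in\{-\tfrac13,0\}. \tag{5.8}$$
Indeed, after conjugation by the weight, the solution operator is a convolution over the past with symbol $(i\xi+\lambda+\frac12)^{-1}$.

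For $|\kappa|<\frac12$, multiplication by the indicator of a half-line is bounded on $H^\kappa(\mathbb R)$ [LM, Chapter 1, §11]. So $W(\tau)=\int_{-\infty}^\tau f\phi\,e^{-\tau'}d\tau'$ satisfies $\sup|W|\lesssim\|f\|_\kappa\|\phi\|_{-\kappa}$. An integration by parts gives $|\int_{-\infty}^\tau f\phi\,d\tau'|\le2e^\tau\sup|W|$. Hence
$$\Big|\int_{-\infty}^0f\phi\,e^{-\tau}d\tau\Big|+\Big\|\int_{-\infty}^\tau f\phi\,d\tau'\Big\|_0\lesssim\|f\|_\kappa\|\phi\|_{-\kappa},\qquad\kappa\in\{0,\tfrac13\}. \tag{5.9}$$

For a field $f(\tau,\omega)$, the norm of $L^{p,q}\mathcal H^\kappa$ is the Lorentz norm on $\mathbb S^2$ of the function $\omega\mapsto\|f(\cdot,\omega)\|_\kappa$. *The norm in $\tau$ is always taken first.* Fibre norms are those given by the round metric and the parallel frame. Our three spaces are
$$X=L^\infty\mathcal H^0\cap L^{6,2}\mathcal H^{1/3},\qquad Z=L^2\mathcal H^0\cap L^{3,2}\mathcal H^{-1/3},\qquad Y=Z+L^{2,1}\mathcal H^0 .$$
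Note the inclusions
$$L^\infty\mathcal H^1\subset X,\qquad L^{3,2}\mathcal H^0\subset Z\subset Y\subset L^2\mathcal H^0\cap L^{2,1}\mathcal H^{-1/3}.$$

We use the following standard facts on $\mathbb S^2$, see [O], [G].

- Hölder's inequality gives $L^{6,2}\cdot L^{3,2}\subset L^{2,1}$.
- For $0<\sigma<2$, a kernel of size $\operatorname{dist}^{\sigma-2}$ maps $L^p$ to $L^{r,p}$, where $p>1$ and $1/r=1/p-\sigma/2>0$.
- Pseudodifferential operators of order zero are bounded on $L^p$, $1<p<\infty$. By the Marcinkiewicz–Zygmund theorem and real interpolation, they are bounded on $L^{p,q}$ with values in any Hilbert space.

**Lemma 5.2.** *(i) Multiplication by a bounded function of $\omega$, or by an element of $L^\infty\mathcal H^1$, is bounded on $X$, $Y$ and $Z$. Operators of order zero on $\mathbb S^2$ are bounded on $Y$ and $Z$.*

*(ii) The following inequalities hold:*
$$\Big\|\int_{-\infty}^0f\phi\,e^{-\tau}d\tau\Big\|_{L^{2,1}}+\Big\|\int_{-\infty}^\tau f\phi\,d\tau'\Big\|_Y\lesssim\|f\|_X\|\phi\|_Y, \tag{5.10}$$
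$$\|f\|_Z\lesssim\|f\|_{L^2\mathcal H^0}+\|\nabla f\|_{L^2\mathcal H^{-1}}, \tag{5.11}$$
$$\|f\|_X\lesssim\|f\|_{L^2\mathcal H^1}+\|\nabla f\|_Y. \tag{5.12}$$

**Proof.** Part (i) follows from (5.7) and the facts just listed. For (5.10), split $\phi$ into its parts in $Z$ and in $L^{2,1}\mathcal H^0$. Apply (5.9) at each $\omega$, with $\kappa=\frac13$ and $\kappa=0$ respectively, and then use Hölder's inequality.

For the other two inequalities, expand the Cartesian components of $f$ in eigenfunctions of $1-\Delta$, with eigenvalues $\nu_j^2$ and coefficients $f_j(\tau)$. By interpolation,
$$\nu_j^\sigma\|f_j\|_{\kappa+1-\sigma}\lesssim\|f_j\|_{\kappa+1}+\nu_j\|f_j\|_\kappa,\qquad0<\sigma<1,\quad\kappa\in\{-1,0\}.$$
Square and sum in $j$. Since the kernel of $(1-\Delta)^{-\sigma/2}$ has size $\operatorname{dist}^{\sigma-2}$, we get
$$\|f\|_{L^{2/(1-\sigma),\,2}\mathcal H^{\kappa+1-\sigma}}\lesssim\|f\|_{L^2\mathcal H^{\kappa+1}}+\|\nabla f\|_{L^2\mathcal H^\kappa}.$$
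The case $(\kappa,\sigma)=(-1,\frac13)$ gives (5.11). The case $(0,\frac23)$ bounds the $L^{6,2}\mathcal H^{1/3}$ norm in (5.12).

To bound the $L^\infty\mathcal H^0$ norm, put $w(\omega)=\|f(\cdot,\omega)\|_0^2$. By (5.10), $\|\nabla w\|_{L^{2,1}}\lesssim\|f\|_X\|\nabla f\|_Y$. The difference between $w$ and its mean is bounded by the integral of $|\nabla w|$ against $\operatorname{dist}^{-1}\in L^{2,\infty}$. Therefore
$$\|f\|_{L^\infty\mathcal H^0}^2=\sup w\lesssim\|f\|_{L^2\mathcal H^0}^2+\|f\|_X\|\nabla f\|_Y .$$
Absorbing $\|f\|_X$ into the left side of (5.12) completes the proof. ∎

The sphere has no harmonic 1-forms, so a 1-form $\xi$ is recovered from $d\xi$ and $d{*\xi}$ by operators of order $-1$. Equivalently, there are fixed operators $P,P'$ of order $-1$ such that
$$\xi=P\,d\xi+P'd(*\xi-i\xi). \tag{5.13}$$

### 5.4. Bounds for $B$ and $a$

**Proposition 5.3.** *There are universal constants $\eta,\varepsilon_0>0$ with the following property. If*
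$$|d\log\mu|\le1,\qquad\|a\|_X\le\eta,\qquad\|B\|_{L^2\mathcal H^0}+\|F\|_{L^2\mathcal H^0}\le\varepsilon\le\varepsilon_0,$$
*then $\|a\|_X\lesssim\varepsilon$.*

**Proof.** Put $M=\|a\|_X$ and $D=\|\nabla a\|_Y$. By (5.3), (5.8) and the chain rule,
$$\|u\|_{L^\infty\mathcal H^1}+\|m\|_{L^\infty\mathcal H^1}\lesssim M\le\eta. \tag{5.14}$$
In particular $u$ is uniformly small, and Lemma 5.1 applies. By Lemma 5.2(i), multiplication by $m$ has norm $\lesssim M$ on $X$, $Y$ and $Z$. Multiplication by $\Theta$, or by the derivative $\Phi_u(\omega,u)$, has norm $\lesssim1$.

*Step 1: the curvature.* By (5.5) and (5.13),
$$B=P\dot F-N-P'd(mB),\qquad N=P(A\wedge B+B\wedge A). \tag{5.15}$$
Since $\dot A=B$, (5.7) and (5.8) give $\|A\|_{L^{3,2}L^\infty}\lesssim\|B\|_Z$. So the products of $A$ and $B$ have norm $\lesssim\varepsilon\|B\|_Z$ in $L^{6/5}\mathcal H^0$. The operator $P$ maps this space into $L^{3,2}\mathcal H^0\subset Z$, and $P'd$ has order zero. Thus
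$$\|N\|_Z\lesssim\varepsilon\|B\|_Z,\qquad\|P'd(mB)\|_Z\lesssim\eta\|B\|_Z .$$

For the remaining term, $\|\nabla P\dot F\|_{L^2\mathcal H^{-1}}\lesssim\|F\|_{L^2\mathcal H^0}\le\varepsilon$. Solving (5.15) for $P\dot F$ shows also that $\|P\dot F\|_{L^2\mathcal H^0}\lesssim\varepsilon+\varepsilon\|B\|_Z$. By (5.11) the same bound holds in $Z$. Altogether $\|B\|_Z\lesssim\varepsilon+(\varepsilon+\eta)\|B\|_Z$. For small $\eta$ and $\varepsilon_0$ we conclude that
$$\|B\|_Z+\|A\|_{L^{3,2}\mathcal H^{2/3}}+\|A\|_{L^2\mathcal H^1}\lesssim\varepsilon. \tag{5.16}$$

*Step 2: the curl of $a$.* Consider the second equation of (5.6). By (5.16), $B\wedge\Theta$ is $O(\varepsilon)$ in $Z$. The terms $A\wedge a$ and $A\wedge d\ell$ are $O(\varepsilon)$ in $L^{3,2}\mathcal H^0$, the first because $a$ is bounded in $L^\infty\mathcal H^0$. Hence
$$\|da\|_Y\lesssim\varepsilon. \tag{5.17}$$

*Step 3: the divergence of $a$.* Let $b=*a-ia$. By the first equation of (5.6),
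$$\nabla b=-m\nabla a-(\nabla m)a+\int_{-\infty}^\tau\big(\dot m\,\nabla a+(\nabla\dot m)\,a\big)\,d\tau'. \tag{5.18}$$
We estimate the coefficients using $\dot u+u=2\operatorname{Re}a$ and its angular derivative. Together with (5.8) and the inclusion $Y\subset L^{2,1}\mathcal H^{-1/3}$, these equations give
$$\|\dot u\|_X\lesssim M,\qquad\|\nabla u\|_{L^{2,1}\mathcal H^{2/3}}\lesssim D,\qquad\|\nabla\dot u\|_Y\lesssim D .$$
The chain rule for $m=\Phi(\omega,u)$ gives
$$\dot m=\Phi_u\dot u,\qquad|\nabla m|\lesssim|u|+|\nabla u|,\qquad|\nabla\dot m-\Phi_u\nabla\dot u|\lesssim(1+|\nabla u|)\,|\dot u| .$$
The last expression has norm $\lesssim(1+D)M$ in $L^{2,1}\mathcal H^0$. Consequently
$$\|\dot m\|_X\lesssim M,\qquad\|\nabla m\|_{L^{2,1}L^\infty}+\|\nabla\dot m\|_Y\lesssim M+D .$$

Now return to (5.18). The first term is $O(MD)$ in $Y$, by (5.14). The second is $O((M+D)M)$ in $L^{2,1}\mathcal H^0$. Each term of the integrand is the product of an element of $X$ and an element of $Y$, so (5.10) applies. Thus
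$$\|\nabla b\|_Y\lesssim\eta\,(M+D). \tag{5.19}$$

*Step 4: conclusion.* By (5.13), $\nabla a=\nabla P\,da+\nabla P'db$, where $\nabla P$ and $\nabla P'$ have order zero. So (5.17) and (5.19) give
$$D\lesssim\varepsilon+\eta(M+D).$$
By (5.12) and (5.16), $M\lesssim\varepsilon+D$. For small $\eta$ it follows that $M+D\lesssim\varepsilon$. ∎

### 5.5. Proof of Theorem 2.5

Let $t$ be admissible, with $\delta=t(p)-t\le\delta_1$. By (2.3), $\mu\le2N_0\delta$. Since $|\mathbf{DT}|\lesssim\mathcal K_0$, the components of $\mathbf T$ in the parallel frame satisfy $|\mathbf T-e_0|\le C\delta$. For small $\delta_1$, the norms defined by $\mathbf T$ and by $e_0$ are therefore equivalent up to a factor of 2.

Suppose first that $\|a\|_X\le\eta$. We check the other hypotheses of Proposition 5.3. By (5.14), $|u|\lesssim\eta$, so $h$ is comparable to the round metric. The section $\tau=0$ lies in $\Sigma_t$, so $\langle\Theta,\mathbf T\rangle=0$ there. We also have $\langle d\ell,e_0\rangle=0$ and $\langle\ell,\mathbf T\rangle\ge\frac12$. Hence (5.3) gives
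$$|d\log\mu|\lesssim|\mathbf T-e_0|+|u| .$$
This is at most 1 if $\eta$ and $\delta_1$ are small, and then $|\Theta|\lesssim1$.

Along a generator, $s^4e^{-\tau}d\tau=\mu s^2ds$, and $dA$ is comparable to $s^2d\omega$. So (5.4), (5.1) and (5.2) give
$$\|B\|_{L^2\mathcal H^0}^2+\|F\|_{L^2\mathcal H^0}^2\lesssim\max\mu\int|\mathbf Q(\mathbf T,\mathbf T,\mathbf T,L)|\,dA\,ds\le C\delta .$$
For small $\delta_1$, Proposition 5.3 now shows that
$$\|a\|_X\le\eta\quad\Longrightarrow\quad\|a\|_X\le C\delta^{1/2}\le\eta/2. \tag{5.20}$$

The implication (5.20) also holds with any $t'\in[t,t(p))$ in place of $t$, because all these times are admissible. The corresponding field $a$ depends smoothly on $(t',e^\tau,\omega)$, up to and including $t'=t(p)$. It vanishes when $e^\tau=0$, and it vanishes identically when $t'=t(p)$, since then $\mu=0$. Hence $\|a\|_X$ is continuous in $t'$ and tends to zero as $t'\to t(p)$. By continuity, $\|a\|_X\le C\delta^{1/2}$ for $t'=t$.

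It follows from (5.14) that $|u|\le C\delta^{1/2}$ on the whole cone, including the section $\tau=0$. So $h$ is positive definite, and $\exp_p$ is an immersion on the null cone down to $\Sigma_t$. By the Gauss lemma, the kernel of $d\exp_p$ at a null vector is tangent to the cone, and it is therefore trivial. This proves Theorem 2.5, and with it both Main Theorems. ∎
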